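\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tb}{\tilde{\beta}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lk}{lk}

\title{Leray Numbers of Projections with Arbitrary Fibers
and a Linear Helly Type Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi:X\to Y$ be a surjective simplicial map. Kalai and Meshulam proved
that if every fiber has at most $r$ points, then the rational Leray numbers
satisfy $L(Y)\le rL(X)+r-1$. We allow fibers of any dimension. Over $\Z_2$,
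if the Betti numbers of each fiber sum to at most $r$, then
$$L(Y)\le 5r^2(L(X)+2)^2.$$
The original bound fails in this generality, but it holds over every field
when the components of the fibers are acyclic.

We also show that a family of sets in $\R^d$ whose intersections have reduced
$\Z_2$-Betti numbers at most $b$ in dimensions below $d/2$ has Helly and Radon
numbers $O_d(b+1)$. The dependence on $b$ is optimal, and replaces bounds
obtained by iterating Ramsey's theorem.
\end{abstract}

\section{Introduction}

The \emph{nerve} $N(\cg)$ of a finite family of sets $\cg$ is the complex of
its intersecting subfamilies. A \emph{missing face} of a complex is a minimal
non-face. The \emph{Helly number} $h(\cg)$ is the largest size of a missing
face of $N(\cg)$, or $1$ if there is none. Helly showed that $h(\cg)\le d+1$
for convex sets in $\R^d$, and later for open sets whose nonempty
intersections are acyclic. This paper concerns what survives when the
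intersections carry a bounded amount of homology.

Homology is taken over a field $\F$. We write $\tb_j(Z)=\dim\tH_j(Z)$ and
$\beta(Z)=\sum_j\dim H_j(Z)$. The \emph{Leray number} $L(X)$ of a finite
complex $X$ is the least $d\ge0$ such that no induced subcomplex has reduced
homology in dimension $d$ or higher. One gets the same number using the links
$\lk(X,A)$, $A\in X$, in place of induced subcomplexes (see \cite{KM06}).
Note that $h(\cg)\le L(N(\cg))+1$.

Throughout, $\pi$ is a simplicial map from $X$ to the simplex on
$[m]=\{1,\dots,m\}$, and $Y=\pi(X)$. The interior points of a nonempty face
$A\in Y$ have homeomorphic preimages, which we call the \emph{fiber} $X_A$.
The following result \cite{KM08} was proved in order to extend Amenta's Helly
type theorem \cite{Am}.

\begin{theorem}[Kalai and Meshulam]\label{km}
Let $\F=\Q$. If every fiber has at most $r$ points, then
$L(Y)\le rL(X)+r-1$.
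\end{theorem}

Colin de Verdi\`ere, Ginot and Goaoc \cite{CGG} extended this to simplicial
posets. They deduced that $L(N(\cg))\le r(d+1)-1$ for open sets in $\R^d$ whose
intersections have at most $r$ components, all $\Q$-acyclic; they also allow
exceptions for small subfamilies. According to the recent survey \cite{PP},
this method has been carried out only when the relevant higher homology
vanishes. Our main result needs no vanishing.

\begin{theorem}\label{main}
Let $\F=\Z_2$. If $\beta(X_A)\le r$ for every fiber, then
$$L(Y)\le 5r^2\,(L(X)+2)^2.$$
\end{theorem}

The rational Leray number of $Y$ is at most its $\Z_2$-Leray number, so it
obeys the same bound. In two cases, each containing Theorem \ref{km}, we
recover the exact bound.

\begin{theorem}\label{sharp}
Suppose that $\beta(X_A)\le r$ for every fiber, and that either
\begin{enumerate}
\item[(i)] $\F$ is arbitrary and all components of the fibers are acyclic, or
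\item[(ii)] $\F$ has characteristic $0$ and the fibers have no homology in odd
dimensions.
\end{enumerate}
Then $L(Y)\le rL(X)+r-1$.
\end{theorem}

An example in \cite{KM08} attains this bound. Without a further hypothesis on
the fibers the bound is false, over every field.

\medskip\noindent
{\bf Example:} Let $K$ be the join of $n$ pentagons, on $m=5n$ vertices. It is
the boundary of a polytope in $\R^{2n}$. An induced subcomplex of a pentagon
is empty, contractible, or homotopy equivalent to $S^0$ or $S^1$. Hence every
induced subcomplex of $K$ has $\beta\le2$. Let $X$ have as vertices the pairs
$(i,\tau)$ with $i\in[m]$, $\emptyset\ne\tau\in K$ and $i\notin\tau$. Pairs
span a face if their $\tau$'s share a vertex. Then $X$ is a nerve of convex
sets in $\R^{2n}$, so $L(X)\le2n$. Put $\pi(i,\tau)=i$. The fiber $X_A$ is
covered by the products of simplices
$$\prod_{i\in A}\Delta\bigl(\{(i,\tau):v\in\tau\}\bigr),
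\qquad v\in[m]\setminus A.$$
By the nerve lemma, $X_A$ is homotopy equivalent to the subcomplex of $K$
induced on $[m]\setminus A$. So we may take $r=2$, and $Y$ is the boundary of
the simplex. For $n\ge3$ we get $L(Y)=5n-1>2L(X)+1$.
\medskip

For missing faces we obtain a bound that is linear in the Betti numbers and
valid over every field.

\begin{theorem}\label{missing}
Let $b\ge1$. If $\tb_j(X_A)\le b$ for every fiber and every $j$, then each
missing face of $Y$ has at most $5b(L(X)+1)^2$ vertices.
\end{theorem}

The same proofs apply to nerves.

\begin{theorem}\label{open}
Let $\cg=\{G_1,\dots,G_m\}$ be a family of open sets in $\R^d$. Theorems
\ref{main}, \ref{sharp} and \ref{missing} hold with $Y=N(\cg)$ and
$X_A=\bigcap_{i\in A}G_i$, and with $d$ in place of $L(X)$.
\end{theorem}

A second approach to Helly type theorems uses non-embeddability. The
\emph{$\cg$-hull} of $S\subset\R^d$ is the intersection of the members of $\cg$
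containing $S$, or $\R^d$ if there are none. The \emph{Radon number} is the
least $n$ such that any $n$ points have two disjoint nonempty subsets with
intersecting hulls. Under the hypothesis of the next theorem, Goaoc, Pat\'ak,
Pat\'akov\'a, Tancer and Wagner \cite{GPPTW} bounded the Helly number, and
Pat\'akov\'a \cite{Pz} bounded the Radon number. Both proofs iterate the
hypergraph Ramsey theorem. Pat\'ak \cite{Pa} obtained $O(b^{2d+3})$ when, of
the Betti numbers in question, only $\tb_0$ may be nonzero. These bounds do not
yield a Leray bound, since the Radon number does not control the Leray number
\cite{Ho}.

\begin{theorem}\label{radon}
Let $\F=\Z_2$, and let $\cg$ be a finite family of arbitrary subsets of $\R^d$.
Suppose that $\tb_j(\bigcap\cg')\le b$ for all nonempty $\cg'\subset\cg$ and
all $0\le j<\lceil d/2\rceil$. Then the Helly and Radon numbers of $\cg$ are at
most
$$(d+3)^2\,2^{d+3}\,(b+1).$$
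\end{theorem}

Families with Helly number at least $b(d+1)$ are known (see \cite{GPPTW}), so
the order in $b$ is optimal in Theorems \ref{missing} and \ref{radon}. We have
not determined the optimal dependence on $d$. Nor do we know whether Theorem
\ref{main} holds in other characteristics, or whether its bound can be lowered
to $O(r(L(X)+1))$.

Section \ref{s:diag} translates Leray numbers into projective dimensions and
proves Theorem \ref{sharp}. Section \ref{s:tensor} proves Proposition
\ref{homology}, from which Theorem \ref{main} follows. Theorems \ref{missing}
and \ref{radon} are proved in Sections \ref{s:missing} and \ref{s:radon}.

\section{The Chain Diagram of a Projection}\label{s:diag}

A \emph{diagram} $M$ consists of vector spaces $M(A)$, $A\subset[m]$, and
compatible maps $M(A)\to M(B)$ for $B\subset A$. Diagrams are modules over a
finite dimensional incidence algebra. Up to complementation they are the
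squarefree modules of Yanagawa \cite{Ya}; see \cite{Fl} for an earlier link
between resolutions and Helly's theorem.

For a complex $Y$, let $\F_Y(A)$ be $\F$ if $A\in Y$ and $0$ otherwise, with
identity maps between the copies of $\F$. When $Y$ is the simplex on a set $B$
we write $P_B$. These are the indecomposable projective diagrams. For the
pointwise tensor product,
\begin{equation}\label{tensor}
P_B\otimes P_{B'}=P_{B\cap B'}.
\end{equation}
This identity will take the place of the vanishing theorem for multiple point
sets in \cite{KM08}.

Let $C$ be a nonnegatively graded chain complex of diagrams with finite
dimensional homology. Let $T(C,A)$ be the total complex of
$\bigoplus_{B\supset A}C(B)$. Here $C_j(B)$ has degree $j+|B\setminus A|$, and
the differential combines that of $C$ with the signed maps $C(B)\to C(B-i)$,
$i\in B\setminus A$. Put
$$T_q(C)=\bigoplus_A H_q(T(C,A)),\qquad \pd C=\sup\{q:T_q(C)\ne0\},$$
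with $\sup\emptyset=-\infty$. A single diagram is regarded as a complex in
degree $0$. Short exact sequences induce long exact sequences of the $T_q$, and
there is a spectral sequence
\begin{equation}\label{ss}
E^2_{s,i}=T_s(H_i(C))\Longrightarrow T_{s+i}(C),\qquad
d^t:E^t_{s,i}\to E^t_{s-t,\,i+t-1}.
\end{equation}

The complex $T(P_B,A)$ is exact unless $A=B$, when it is $\F$ in degree $0$.
Hence $\dim T_q(C)$ counts the summands in degree $q$ of the minimal projective
resolution of $C$, and $\pd C$ is the length of that resolution. Since
$H_q(T(\F_Y,A))=\tH_{q-1}(\lk(Y,A))$ for $A\in Y$, we have
$$\pd\F_Y=L(Y).$$

For a projection, put $d=L(X)$, let $X_\emptyset$ be a point, and let
$X_A=\emptyset$ for $A\notin Y$. For a family of open sets, let
$X_\emptyset=\R^d$.

\begin{proposition}\label{model}
In both settings there are a complex $C$ of finite dimensional projective
diagrams in degrees $0,\dots,d$ and a map $\varepsilon:C\to P_{[m]}$ such that
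$H_*(C(A))\cong H_*(X_A)$ for all $A$, with $\varepsilon$ inducing the
augmentation.
\end{proposition}

\begin{proof}
We find a complex with this homology and augmentation and with $\pd\le d$. Its
minimal projective resolution is then the required $C$.

For open sets take the singular chains of the $X_A$. By Mayer--Vietoris,
$H_q(T(C,A))=H_q(X_A,\bigcup_{i\notin A}X_{A+i})$. This is zero for $q>d$,
because open subsets of $\R^d$ have no homology in dimension $d$ or higher.

For a projection, $X_A$ has a cell $\prod_{i\in A}|\tau\cap\pi^{-1}(i)|$ of
dimension $|\tau|-|A|$ for every $\tau\in X$ with $\pi(\tau)=A$. Take cellular
chains, with the maps induced by forgetting factors. For $A\subset B$ let
$Q(A,B)$ be the subquotient of the augmented chain complex of $X$ spanned by
the faces with $A\subset\pi(\tau)\subset B$, where $\tau$ has degree
$|\tau|-|A|$. Then $T(C,A)\cong Q(A,[m])$. We claim that $H_q(Q(A,B))=0$ for
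$q>d$. For $A=\emptyset$ this group is $\tH_{q-1}$ of an induced subcomplex of
$X$. The general case follows by induction on $|A|$ from the exact sequences
$$H_{q+1}(Q(A,B))\to H_q(Q(A+i,B))\to H_q(Q(A,B-i)),\qquad i\in B\setminus A.
\qedhere$$
\end{proof}

The proofs of Theorems \ref{main}--\ref{missing} use only Proposition
\ref{model}, so they also prove Theorem \ref{open}.

Let $\bar C$ be the mapping cone of $\varepsilon$. It is a complex of
projectives in degrees $0,\dots,d+1$. For $A\in Y$ we have
$H_j(\bar C(A))=\tH_{j-1}(X_A)$. For $A\notin Y$ the homology of $\bar C(A)$ is
$\F$ in degree $0$. Thus $H_0(\bar C)=P_{[m]}/\F_Y$, and
\begin{equation}\label{reduce}
L(Y)\le\max\{0,\ \pd H_0(\bar C)-1\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Here $C$ is a resolution of $M=H_0(C)$. We bound $\pd\Lambda^jM$ by the
method of Dold and Puppe \cite{DP}. Let $\Gamma$ be the simplicial diagram
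whose normalized complex is $C$. By (\ref{tensor}) the terms of
$\Lambda^j\Gamma$ are projective. Each $\Gamma(A)$ is homotopy equivalent to
the constant simplicial space $M(A)$, so the normalized complex of
$\Lambda^j\Gamma$ resolves $\Lambda^jM$. Every element of $\Gamma$ above degree
$d$ is a sum of degenerate elements. The same then holds above degree $jd$ for
$\Gamma^{\otimes j}$, and for its quotient $\Lambda^j\Gamma$. Hence
$\pd\Lambda^jM\le jd$.

Since $\dim M(A)\le r$, contraction with $\varepsilon$ gives an exact Koszul
complex
$$0\to\Lambda^rM\to\cdots\to\Lambda^2M\to M\to\F_Y\to0.$$
Therefore $L(Y)\le\max_{1\le j\le r}(jd+j-1)=rd+r-1$.

(ii) The graded symmetric power $E={\rm Sym}^r\bar C$ is a direct summand of
$\bar C^{\otimes r}$. It is thus a complex of projectives in degrees at most
$r(d+1)$, and $H_*(E(A))={\rm Sym}^rH_*(\bar C(A))$. For $A\in Y$ the space
$H_*(\bar C(A))$ lies in odd degrees and has dimension less than $r$, so $E(A)$
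is exact. Hence $E$ resolves $H_0(\bar C)$, and (\ref{reduce}) applies.
\end{proof}

\section{Homology of Tensor Powers}\label{s:tensor}

In this section $\F=\Z_2$. Theorem \ref{main} is a consequence of the following
algebraic statement.

\begin{proposition}\label{homology}
Let $C$ be a complex of finite dimensional projective diagrams in degrees
$1,\dots,D$, with $\dim H_*(C(A))\le r$ for all $A$. Then for every $j$
$$\pd H_j(C)\le 2D(2D+1)r^2.$$
\end{proposition}

The difficulty is that high syzygies of different homology diagrams can cancel
in (\ref{ss}). We will choose a summand of a tensor power of $C$ in which an
extremal term cannot cancel.

Consider the category of graded spaces of dimension at most $r$ with degrees in
$\{1,\dots,D\}$, and degree preserving linear maps. The \emph{type} of a space
is the list $x=(x_1\ge\cdots\ge x_r)$ of the degrees of a homogeneous basis,
padded with zeros. Fix a space $V_x$ of each type, and put $|x|=\dim V_x$ and
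$G_x={\rm Aut}(V_x)$. A set of types is an \emph{upper set} if, together with
$x$, it contains every $y$ such that $V_x$ embeds in $V_y$.

A \emph{functor} will mean a functor $\Phi$, not necessarily additive, from
this category to finite dimensional spaces. It gives a diagram
$A\mapsto\Phi(H_*(C(A)))$, and we write $T_q(\Phi)$ and $\pd\Phi$ for the
invariants of that diagram. For a finite dimensional $G_x$-module $R$ define
$$(\Delta_xR)(V)=\F[{\rm Inj}(V_x,V)]\otimes_{\F G_x}R.$$
A map $f$ sends an injection $\iota$ to $f\iota$ if this is injective, and to
$0$ otherwise. Since $G_x$ acts freely on injections, $\Delta_x$ is exact. Put
$$p(x)=\max_R\pd\Delta_xR.$$
The maximum exists because every diagram has $\pd\le m$. Also $p(0)=0$. The
next lemma uses the rank filtration familiar from generic representation theory
\cite{Ku}.

\begin{lemma}\label{functors}
(a) If $R$ contains a copy of the regular module $\F G_x$, then
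$\pd\Delta_xR=p(x)$.

(b) Let $\cu$ be an upper set of types of dimension at least $b$, and let
$\Phi$ vanish outside $\cu$. There is an exact sequence
\begin{equation}\label{four}
0\to\Phi'\to\bigoplus_{|y|=b}\Delta_y(\Phi(V_y))\to\Phi\to\Phi''\to0
\end{equation}
in which $\Phi'$ and $\Phi''$ vanish outside $\{y\in\cu:|y|>b\}$. Moreover,
$$\pd\Phi\le\max_{y\in\cu}\,(p(y)+|y|-b).$$
\end{lemma}

\begin{proof}
(a) We may assume that $q=p(x)$ is finite. If $R'\subset R''$, then
$T_{q+1}(\Delta_x(R''/R'))=0$, so $T_q(\Delta_xR')$ injects into
$T_q(\Delta_xR'')$. Every $G_x$-module embeds in a free one, and hence in a
direct sum of copies of $R$. Apply this to a module attaining $p(x)$.

(b) The middle map is $\iota\otimes a\mapsto\Phi(\iota)a$. It is natural,
because a non-injective map out of $V_y$ factors through a space of dimension
less than $b$ and is therefore killed by $\Phi$. It is an isomorphism on spaces
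of dimension at most $b$, and both its source and its target vanish outside
$\cu$. This gives (\ref{four}), and
$$\pd\Phi\le\max\Bigl\{\max_{y\in\cu,\,|y|=b}p(y),\ \pd\Phi'+1,\
\pd\Phi''\Bigr\}.$$
The bound follows by downward induction on $b$.
\end{proof}

To produce regular modules we use the following form of Steinberg's
construction \cite{St}. For a complete flag $E=(E_i)$ in $\F^n$, let
$\omega_i(E)$ be the nonzero element of $\Lambda^iE_i$, and let
$\omega(E)=\bigotimes_{i=1}^{n-1}\omega_i(E)$.

\begin{lemma}\label{flags}
The vectors $\omega(E)\otimes\omega(E)$, over all complete flags $E$, are
linearly independent.
\end{lemma}

\begin{proof}
Let $E^0$ be the standard flag, $\omega^0=\omega(E^0)$, and $U$ the group of
lower unitriangular matrices. Let $\phi^+$ and $\phi^-$ be the tensor products
over $i$ of the coordinates at $e_1\wedge\cdots\wedge e_i$ and at
$e_{n-i+1}\wedge\cdots\wedge e_n$, respectively. Then $\phi^+(\omega(E))=1$
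exactly when $E=uE^0$ for some (unique) $u\in U$.

Suppose that there is a linear dependence. By symmetry we may assume that it
involves $E^0$. Applying $\phi^+$ to the second factor shows that $\omega^0$
has a nonzero annihilator in $\F U$. Since $U$ is a $2$-group, every nonzero
left ideal of $\F U$ contains $\sum_uu$. Hence
$$0=\sum_{u\in U}\phi^-(u\omega^0)=\sum_{u\in U}\prod_{i=1}^{n-1}
\det\,(u_{st})_{\,n-i<s\le n,\ 1\le t\le i}.$$
Expand the determinants. Each term is a product of $\binom n2$ entries, and its
sum over $U$ is nonzero exactly when it uses each entry below the diagonal
once. The entries taken from the $i$-th determinant have average value of $s-t$
equal to $n-i$. So the determinant with $i=n-1$ must contribute the entries
with $s-t=1$, the next one those with $s-t=2$, and so on. Exactly one term
survives, a contradiction.
\end{proof}

We now define the summands. The identity $\theta v=v$ in the next proof is a
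version of James's computation for regular partitions \cite[\S10]{Ja}.
Idempotents in tensor powers were used to detect dimension by J.~Smith; see
\cite[Appendix C]{Ra}.

\begin{lemma}\label{idem}
Let $\lambda_1>\cdots>\lambda_b\ge1$ be integers with consecutive differences
at least $2$, and let $n=\sum\lambda_l$. There is an idempotent $e\in\F[S_n]$
such that $F(V)=eV^{\otimes n}$ has the following properties.
\begin{enumerate}
\item[(a)] $F(V)=0$ if $\dim V<b$.
\item[(b)] $F(V_y)$ vanishes in degrees above $\sum_{l\le b}\lambda_ly_l$.
\item[(c)] If $|x|=b$, then the part of $F(V_x)\otimes F(V_x)$ of degree
$2\sum_{l\le b}\lambda_lx_l$ contains a copy of $\F G_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Index the tensor factors by the boxes of the Young diagram of $\lambda$. Let
$\kappa$ be the sum of all permutations that preserve each column, let $w$
reverse each row, and let $\theta=\kappa w$. As $\F[S_n]$ is finite, some
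positive power $e$ of $\theta$ is idempotent. The space $\kappa V^{\otimes n}$
contains $F(V)$. It is the tensor product of the exterior powers $\Lambda^hV$,
where $h$ runs over the column heights. This proves (a) and (b).

Let $f_1,\dots,f_b$ be a basis of $V_x$. Let $u$ be the tensor with $f_l$ in
every box of row $l$, and put
$$v=\kappa u=\bigotimes_{\rm columns}f_1\wedge\cdots\wedge f_h.$$
We claim that $\theta v=v$. Let $J$ be a filling obtained from $u$ by permuting
within columns, and suppose that $\kappa wJ\ne0$. Then no column of $wJ$ has a
repeated entry, so each column of $J$ and of $wJ$ contains $f_1$ exactly once.
Column $\lambda_1+1-c$ of $wJ$ consists of the entry $J(1,c)$ and of entries
$J(l,c')$ with $l>1$ and $c'<c$. By induction on $c$, it follows that
$J(1,c)=f_1$ for all $c$. Deleting the first row and repeating gives $J=u$.
Thus $\theta v=\kappa wu=v$, and $v\in F(V_x)$.

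Choose a complete flag $E^j$ in each homogeneous component of $V_x$. Take the
$f_l$ homogeneous, ordered by decreasing degree, and adapted to these flags.
Then $v=v(E)$ depends only on $E=(E^j)$ and has degree $\sum\lambda_lx_l$, and
$gv(E)=v(gE)$ for $g\in G_x$. The wedge $f_1\wedge\cdots\wedge f_h$ is the
product of some $\omega_i(E^j)$ with the top forms of the components of higher
degree. There are at least two columns of each height $h<b$. So, up to a fixed
linear embedding, $v(E)$ is the tensor product of
$\bigotimes_j\omega(E^j)^{\otimes2}$ with a nonzero vector. By Lemma
\ref{flags} the $v(E)$ are linearly independent, and hence so are the
$v(E)\otimes v(E')$.

If $E$ and $E'$ are opposite in every component, their common stabilizer
consists of invertible diagonal matrices, and is trivial over $\Z_2$. The orbit
of $v(E)\otimes v(E')$ then spans a copy of $\F G_x$.
\end{proof}

The partition is chosen by a variant of the isolation lemma \cite{MVV}.

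\begin{lemma}\label{isolate}
There are integers $\lambda_1>\cdots>\lambda_r\ge1$, with consecutive
differences at least $2$ and sum at most $(2D+1)r^2$, and a type $x$, such that
$\Psi(y)=p(y)+2\langle\lambda,y\rangle$ satisfies
$$\Psi(y)\le\Psi(x)-2\quad\mbox{for all types } y\ne x.$$
\end{lemma}

\begin{proof}
Let $\rho=(2r-2,\dots,2,0)$ and choose $\mu\in[2Dr+1]^r$ uniformly at random.
For $z\in\{0,\dots,D\}^r$ with decreasing rearrangement $z^*$, put
$$\Theta(z)=p(z^*)+2\langle\rho,z^*\rangle+2\langle\mu,z\rangle.$$
Call $l$ \emph{ambiguous} if there are a maximizer $z$ of $\Theta$ and a vector
$z'$ with $z'_l\ne z_l$ and $\Theta(z')\ge\Theta(z)-1$.

Fix the coordinates of $\mu$ other than $\mu_l$. As a function of a real
$\mu_l$, $\max\Theta$ is convex and piecewise linear with slopes in
$\{0,2,\dots,2D\}$, so it has at most $D$ breakpoints. If $l$ is ambiguous,
then the slopes for $z$ and $z'$ differ by at least $2$, so there is a
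breakpoint within $1/2$ of $\mu_l$. This has probability at most
$2D/(2Dr+1)<1/r$.

Hence for some $\mu$ no coordinate is ambiguous, and $\Theta$ has a maximizer
$x$ that exceeds all other values by at least $2$. Permuting coordinates, we
may assume that $\mu$ is non-increasing. Then $\Theta(x^*)\ge\Theta(x)$, so $x$
is a type. Take $\lambda=\rho+\mu$, whose sum is at most $r(r-1)+r(2Dr+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{homology}]
Take $\lambda$ and $x$ from Lemma \ref{isolate}. We first show that
\begin{equation}\label{psi}
\Psi(x)\le2D(2D+1)r^2.
\end{equation}
Put $b=|x|$, $q=p(x)$ and $j=2\langle\lambda,x\rangle$, so that $\Psi(x)=q+j$.
If $b=0$ then $\Psi(x)=0$. Otherwise let $e$, $n$ and $F$ be given by Lemma
\ref{idem} for $\lambda_1,\dots,\lambda_b$, and put
$$E=eC^{\otimes n}\otimes eC^{\otimes n}.$$
By (\ref{tensor}), $E$ is a complex of projectives in degrees at most
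$2nD\le2D(2D+1)r^2$. It therefore suffices to show that $T_{q+j}(E)\ne0$.

Let $\Phi_i(V)$ be the degree $i$ part of $F(V)\otimes F(V)$. By the K\"unneth
formula, $H_i(E)$ is the diagram of $\Phi_i$. By Lemma \ref{idem}, $\Phi_i$
vanishes outside the upper set
$$\cu_i=\Bigl\{y:\ |y|\ge b,\ \ 2\sum_{l\le b}\lambda_ly_l\ge i\Bigr\}.$$
Since $\lambda_ly_l\ge1$ for $b<l\le|y|$, every $y\in\cu_i$ satisfies
\begin{equation}\label{pot}
p(y)+|y|-b+i\le\Psi(y).
\end{equation}
Also $x\notin\cu_i$ for $i>j$. Lemma \ref{functors}(b) now gives
\begin{equation}\label{corner}
\pd\Phi_i+i\le q+j\ \mbox{ for all } i,\qquad
\pd\Phi_i+i\le q+j-2\ \mbox{ for } i>j.
\end{equation}

Next apply (\ref{four}) to $\Phi_j$. The functors $\Phi'$ and $\Phi''$ vanish
outside $\{y\in\cu_j:|y|>b\}$, which does not contain $x$. By (\ref{pot}) and
Lemma \ref{functors}(b), both have $\pd\le q-3$. So $T_q(\Delta_x(\Phi_j(V_x)))$
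injects into $T_q(\Phi_j)$. The former group is nonzero by Lemmas
\ref{idem}(c) and \ref{functors}(a).

Thus the term $E^2_{q,j}$ of the spectral sequence (\ref{ss}) for $E$ is
nonzero. Differentials into it start in total degree $q+j+1$. Differentials out
of it end in total degree $q+j-1$, in rows $i>j$. All of these terms vanish by
(\ref{corner}). Hence $T_{q+j}(E)\ne0$, which proves (\ref{psi}).

Finally, Lemma \ref{functors}(b), applied to the set of all types, shows that
every functor has $\pd\le\max_y(p(y)+|y|)\le\Psi(x)$. Each homology diagram of
$C$ comes from the functor that extracts one homogeneous component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\dim H_*(\bar C(A))\le r$ for all $A$. Apply Proposition
\ref{homology} to $\bar C$ shifted up by one degree, with $D=d+2$. Since
$D\ge2$, we get $\pd H_0(\bar C)\le2D(2D+1)r^2\le5D^2r^2$. Now use
(\ref{reduce}).
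\end{proof}

\section{Missing Faces of the Projection}\label{s:missing}

Here $\F$ is arbitrary. Theorem \ref{missing} rests on a homological analogue
of Lagrange interpolation. Its proof uses the line bundles from which Eisenbud
and Schreyer \cite{ES} built supernatural sheaves.

\begin{proposition}\label{lagrange}
Let $C$ be a complex of finite dimensional projective diagrams in degrees
$0,\dots,D$, and let $1=s_0<s_1<\cdots<s_D=m$ be integers. Suppose that
$\dim H_n(C(A))\le b_n$ whenever $|A|=m-s_n$. Then
$$\dim H_0(C([m]))\le\sum_{n=0}^Db_n\prod_{l\ne n}\frac{s_l}{|s_l-s_n|}.$$
\end{proposition}

\begin{proof}
Extending scalars, assume that $\F$ is algebraically closed. Put
$$Z=\prod_{n=1}^D\mathbb{P}^{\,s_n-s_{n-1}-1},\qquad
\cl_s=\mathcal{O}_Z(s-s_1,\dots,s-s_D).$$
Call the elements of $[m]\setminus\{s_0,\dots,s_D\}$ \emph{gaps}. By the
K\"unneth formula, the total dimension of $H^*(Z,\cl_s)$ is
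$c\prod_g|s-g|$, where $g$ runs over the gaps and $c>0$ does not depend on $s$.
The cohomology of $\cl_0$ lies in degree $\dim Z=m-D-1$, and that of
$\cl_{s_n}$ lies in degree $m-s_n-D+n$.

Choose generic sections $h_1,\dots,h_m$ of $\mathcal{O}_Z(1,\dots,1)$, so that
every subset of them is a regular sequence at each of its common zeros. Form
the complex of sheaves
$$\ck=\bigoplus_AC(A)\otimes\cl_{m-|A|},$$
with $C_j(A)$ in cohomological degree $m-|A|-j$. Its differential combines that
of $C$ with the signed maps $C(A)\to C(A-i)$ multiplied by $h_i$.

A summand $P_B$ of $C_j$ contributes the Koszul complex of $(h_i)_{i\in B}$,
which is exact except in its last degree $m-j\ge m-D$. Filtering by $j$ shows
that the hypercohomology $\mathbb{H}^t(\ck)$ vanishes for $t<m-D$. Let $\ck'$
be the subcomplex of terms with $A\ne[m]$. It follows that
$$\mathbb{H}^{m-D-1}(\ck/\ck')=H_0(C([m]))\otimes H^{m-D-1}(\cl_0)$$
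injects into $\mathbb{H}^{m-D}(\ck')$.

Filter $\ck'$ by $s=m-|A|$. The gaps contribute no hypercohomology. For
$s=s_n$, the group $H_j(C(A))\otimes H^*(\cl_{s_n})$ lies in degree $m-D+n-j$,
so only $j=n$ matters. Therefore
$$\dim H_0(C([m]))\le\sum_{n=0}^Db_n\binom m{s_n}\prod_g\frac{|s_n-g|}{g}.$$
To finish, substitute
$$\prod_g|s_n-g|=\frac{(s_n-1)!\,(m-s_n)!}{\prod_{l\ne n}|s_l-s_n|},\qquad
\prod_gg=\frac{m!}{\prod_ls_l}.\qedhere$$
\end{proof}

The quadratically spaced nodes below imitate Chebyshev nodes, as in the bound
of Nisan and Szegedy \cite{NS} on the sensitivity of Boolean functions.

\begin{proof}[Proof of Theorem \ref{missing}]
Put $D=d+1$ and $s_n=1+5bn^2$. Suppose that $Y$ has a missing face $M$ with
$|M|\ge s_D$, and choose $W\subset M$ with $|W|=s_D$. Consider the complex
$A\mapsto\bar C(A\cup(M\setminus W))$ of diagrams on $W$. Its terms are
projective, since $P_B$ restricts to $P_{B\cap W}$ or to $0$. At $A=W$ it has
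$H_0=\F$. At every other $A$ it has $H_0=0$ and $\dim H_n\le b$. For
$1\le n\le D$,
$$\prod_{1\le l\le D,\ l\ne n}\frac{l^2}{|l^2-n^2|}
=\frac{2\,(D!)^2}{(D-n)!\,(D+n)!}\le2.$$
So Proposition \ref{lagrange} gives
$$1\le b\sum_{n=1}^D\frac{2}{5bn^2}\prod_{l\ge1}\Bigl(1+\frac1{5bl^2}\Bigr)
\le\frac{\pi^2}{15}\exp\Bigl(\frac{\pi^2}{30}\Bigr)<1,$$
a contradiction. Hence $|M|\le s_D-1=5bD^2$.
\end{proof}

\section{A Linear Helly and Radon Theorem}\label{s:radon}

In this section $\F=\Z_2$. A chain map from the simplicial chains of a complex
$K$ to the singular chains of $\R^d$ is \emph{nontrivial} if it sends each
vertex to a sum of an odd number of points. We use the homological van
Kampen--Flores theorem \cite[Corollary 14]{GPPTW}: if $K$ is the
$\lceil d/2\rceil$-skeleton of the $(d+2)$-simplex, then under every nontrivial
chain map some two disjoint faces have images with intersecting supports.

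As in \cite{GPPTW,Pz}, we construct a chain map constrained by the family. In
place of Ramsey's theorem, we build the map together with a cone from one
random point. The probability estimate is in the spirit of the sampling lemma
of \cite{GW}.

\begin{proposition}\label{cone}
Let $K$ be a complex of dimension $k\ge1$ with $t$ vertices and $N$ nonempty
faces. Let $U_S\subset\R^d$, $S\subset[m]$, be sets increasing with $S$, where
$U_\emptyset=\emptyset$. For $S\ne\emptyset$ assume that $U_S\ne\emptyset$ and
$\tb_j(U_S)\le b$ for $0\le j<k$. If
$$m>t(k+1)N(2b+1),$$
then there are nonempty sets $S(\tau)\subset[m]$, disjoint for disjoint faces
$\tau$ of $K$, and a nontrivial chain map $\gamma$ with each $\gamma(\tau)$
supported in $U_{S(\tau)}$.
\end{proposition}

\begin{proof}
Let $R\subset Q\subset[m]$ and $a\in Q\setminus R$. For $j<k$, call $a$
\emph{$j$-bad} for $(R,Q)$ if the map
$$H_j(U_{R+a},U_R)\to H_j(U_Q,U_{Q-a})$$
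is nonzero. Call $a$ \emph{$k$-bad} if some class in $\tH_{k-1}(U_R)$ vanishes
in $U_{R+a}$ but not in $U_{Q-a}$.

For each $j\le k$ at most $2b+1$ elements are $j$-bad. Indeed, let $j<k$. For
each bad $a$, take the image $c_a\in H_j(U_Q,U_R)$ of a class witnessing that
$a$ is bad. The image of $c_a$ in $H_j(U_Q,U_{Q-a'})$ is nonzero for $a'=a$. It
is zero for $a'\ne a$, since then $R+a\subset Q-a'$. So the $c_a$ are linearly
independent, while $\dim H_j(U_Q,U_R)\le2b+1$ by the exact sequence of the
pair. For $j=k$ the witnesses are independent in $\tH_{k-1}(U_R)$ for the same
reason.

Put $g=N(2b+1)$. Choose uniformly at random pairwise disjoint $g$-element
blocks $B_{v,i}\subset[m]$, for the vertices $v$ of $K$ and $0\le i\le k$,
together with an element $a$ outside all of them. For a face $\tau$ of
dimension $j$ let
$$S(\tau)=\bigcup_{v\in\tau,\ i\le j}B_{v,i},\qquad
R(\tau)=\bigcup_{v\in\tau,\ i<j}B_{v,i}.$$
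Disjoint faces get disjoint sets, and $S(\tau')\subset R(\tau)$ for every
proper face $\tau'$ of $\tau$. Given the sets $R(\tau)$ and $Q=S(\tau)+a$, the
element $a$ is uniform in $Q\setminus R(\tau)$, which has more than $g$
elements. Thus $a$ is $j$-bad for $(R(\tau),Q)$ with probability less than
$1/N$. Fix a choice for which this happens for no $\tau$.

We work with augmented chains. Put $\gamma(\emptyset)=1$, and let
$\delta(\emptyset)$ be a point of $U_{\{a\}}$. By induction on $j=\dim\tau$ we
construct a $j$-chain $\gamma(\tau)$ in $U_{S(\tau)}$ and, if $j<k$, a
$(j+1)$-chain $\delta(\tau)$ in $U_{S(\tau)+a}$, such that
$$\partial\gamma(\tau)=\gamma(\partial\tau),\qquad
\partial\delta(\tau)=\gamma(\tau)+\delta(\partial\tau).$$
The chain $c=\delta(\partial\tau)$ lies in $U_{R(\tau)+a}$, and
$\partial c=\gamma(\partial\tau)$. So $c$ is a relative cycle of the pair
$(U_{R(\tau)+a},U_{R(\tau)})$.

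If $j<k$, then $c$ is zero in $H_j(U_{S(\tau)+a},U_{S(\tau)})$, because $a$ is
not $j$-bad. Hence $c=\gamma(\tau)+\partial\delta(\tau)$ for chains with the
required supports, and both identities follow. If $j=k$, then the cycle
$\gamma(\partial\tau)$ of $U_{R(\tau)}$ bounds in $U_{R(\tau)+a}$. Since $a$ is
not $k$-bad, it bounds a chain $\gamma(\tau)$ in $U_{S(\tau)}$. Finally,
$\partial\gamma(v)=1$ for every vertex $v$, so $\gamma$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radon}]
Let $K$ be the $\lceil d/2\rceil$-skeleton of the $(d+2)$-simplex. Then
$t=d+3$, $k+1\le(d+3)/2$ and $N<2^{d+3}$, so Proposition \ref{cone} applies
whenever $m\ge(d+3)^22^{d+3}(b+1)$. By the van Kampen--Flores theorem, there
are then disjoint nonempty sets $S,S'\subset[m]$ with
$U_S\cap U_{S'}\ne\emptyset$.

For the Radon number, take $m$ points of $\R^d$, and for $S\ne\emptyset$ let
$U_S$ be the $\cg$-hull of the points indexed by $S$. For the Helly number,
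suppose that $\{G_1,\dots,G_m\}$ is a missing face of $N(\cg)$, and let
$U_S=\bigcap_{i\notin S}G_i$, with $U_{[m]}=\R^d$. Then
$U_S\cap U_{S'}=\bigcap_{i=1}^mG_i=\emptyset$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Am} N. Amenta, A short proof of an interesting Helly-type theorem,
\emph{Discrete Comput. Geom.} 15 (1996).

\bibitem{CGG} \'E. Colin de Verdi\`ere, G. Ginot and X. Goaoc, Helly numbers of
acyclic families, \emph{Adv. Math.} 253 (2014).

\bibitem{DP} A. Dold and D. Puppe, Homologie nicht-additiver Funktoren.
Anwendungen, \emph{Ann. Inst. Fourier} 11 (1961).

\bibitem{ES} D. Eisenbud and F.-O. Schreyer, Betti numbers of graded modules
and cohomology of vector bundles, \emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem{Fl} G. Fl{\o}ystad, The colorful Helly theorem and colorful
resolutions of ideals, arXiv:0809.3366.

\bibitem{GW} B. G\"artner and E. Welzl, A simple sampling lemma: analysis and
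applications in geometric optimization, \emph{Discrete Comput. Geom.} 25
(2001).

\bibitem{GPPTW} X. Goaoc, P. Pat\'ak, Z. Pat\'akov\'a, M. Tancer and U. Wagner,
Bounding Helly numbers via Betti numbers, arXiv:1310.4613.

\bibitem{Ho} A. F. Holmsen, Helly type problems in convexity spaces,
arXiv:2408.05871.

\bibitem{Ja} G. D. James, \emph{The Representation Theory of the Symmetric
Groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{KM06} G. Kalai and R. Meshulam, Intersections of Leray complexes and
regularity of monomial ideals, \emph{J. Combin. Theory Ser. A} 113 (2006).

\bibitem{KM08} G. Kalai and R. Meshulam, Leray numbers of projections and a
topological Helly-type theorem, \emph{J. Topology} 1 (2008); arXiv:0704.0277.

\bibitem{Ku} N. J. Kuhn, Generic representations of the finite general linear
groups and the Steenrod algebra II, \emph{K-Theory} 8 (1994).

\bibitem{MVV} K. Mulmuley, U. Vazirani and V. Vazirani, Matching is as easy as
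matrix inversion, \emph{Combinatorica} 7 (1987).

\bibitem{NS} N. Nisan and M. Szegedy, On the degree of Boolean functions as
real polynomials, \emph{Comput. Complexity} 4 (1994).

\bibitem{Pa} P. Pat\'ak, A sharper Ramsey theorem for constrained drawings,
arXiv:1909.08489.

\bibitem{PP} P. Pat\'ak and Z. Pat\'akov\'a, Helly-type problems from a
topological perspective, arXiv:2602.07552.

\bibitem{Pz} Z. Pat\'akov\'a, Bounding Radon numbers via Betti numbers,
arXiv:1908.01677.

\bibitem{Ra} D. C. Ravenel, \emph{Nilpotence and Periodicity in Stable Homotopy
Theory}, Ann. of Math. Studies 128, Princeton, 1992.

\bibitem{St} R. Steinberg, Prime power representations of finite linear groups
II, \emph{Canad. J. Math.} 9 (1957).

\bibitem{Ya} K. Yanagawa, Alexander duality for Stanley--Reisner rings and
squarefree $\mathbb{N}^n$-graded modules, \emph{J. Algebra} 225 (2000).

\end{thebibliography}
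\end{document}
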